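\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{noname}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Diff}{Diff}

\title{Extensions of general curves with low degree with respect to the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

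\begin{document}

\begin{abstract}
We ask when a curve $C$ of genus $g\geq 2$ lies on a projective surface with a prescribed normal bundle $L$ of positive degree, other than as a section of a ruling. We prove that such pairs $(C,L)$ form a closed subset of the universal Picard variety. It follows that if $M_g$ is not uniruled, for instance if $g\geq 22$, then the general pair $(C,L)$ lies on no such surface and the cone over it is not smoothable, whatever the degree of $L$.

With no assumption on the normal bundle, we show that for the general curve Hartshorne's bound $C^2\leq 4g+4$ may be replaced by the sublinear bound $C^2\leq (8+o(1))\,g/\log_2 g$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about the surfaces that contain a given curve with a given ample normal bundle. A \emph{polarized curve} is a pair $(C,L)$, where $C$ is a smooth irreducible projective curve of genus $g\geq 2$ and $L$ is a line bundle of degree $d\geq 1$ on $C$. An \emph{extension} of $(C,L)$ is a smooth projective surface $S\supset C$ such that $\O_C(C)\cong L$. It is \emph{trivial} if $C$ is a section of a morphism $S\to C$ with general fibre $\P^1$. We call $(C,L)$ \emph{extendable} if it has a non-trivial extension.

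If $C\subset\P^r$ is a hyperplane section of a surface $\Sigma$, then the minimal resolution of $\Sigma$ is an extension of $(C,\O_C(1))$. It is trivial only if $\Sigma$ is a scroll, and for linearly normal $C$ this forces $\Sigma$ to be a cone, by a theorem of C.~Segre; see \cite[Theorem~2.3]{CD}. Hartshorne \cite{Har69} proved that $d\leq 4g+4$ for every extendable $(C,L)$. Ciliberto and Dedieu \cite{CD} classified the projective extensions with $d\geq 4g-4$, and studied them by means of ribbons and of the Gaussian map $\gamma_{C,L}$.

Our concern is the other end of the range, $d<g$, where the two known obstructions to extendability are both missing. The first is the surjectivity of $\gamma_{C,L}$, but the source of this map is zero as soon as $h^0(L)\leq 1$. The second comes from the theorem of Harris and Mumford \cite{HM}: a general curve of large genus does not move in a linear system on a regular surface. This says nothing when $h^0(L)=0$.

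\begin{notation}
We let $J_{g,d}$ be the moduli space of polarized curves of genus $g$ and degree $d$; it is projective over $M_g$. We denote by $E_{g,d}\subset J_{g,d}$ the set of extendable pairs. For a fixed curve $C$, we denote by $E_d(C)\subset\Pic^d(C)$ the corresponding set, and by $W_d(C)$ the locus of effective classes. We put
\[
h(C)=\max\{d: E_d(C)\neq\emptyset\}.
\]
The curve $C_p=\{p+x: x\in C\}$ in the symmetric square $C^{(2)}$ has normal bundle $\O_C(p)$. Thus $W_1(C)\subset E_1(C)$ and $1\leq h(C)\leq 4g+4$.
\end{notation}

Our starting point is that extendability survives specialization.

\begin{theorem}\label{t:closed}
For all $g\geq 2$ and $d\geq 1$, the set $E_{g,d}$ is Zariski closed in $J_{g,d}$. In particular, the function $h$ is upper semicontinuous on $M_g$.
\end{theorem}

A family of extensions can always be degenerated to a cone, so the issue is to find a limit that is not trivial. We obtain it as a component of the stable limit of the pairs $(S,C)$, in the sense of Koll\'ar--Shepherd-Barron and Alexeev.

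Theorem~\ref{t:closed} allows us to test extendability on special pairs. Specializing the line bundle, we settle the extension problem for general polarized curves in all degrees.

\begin{theorem}\label{t:general}
Assume that $M_g$ is not uniruled, and let $C$ be a general curve of genus $g$. Then
\[
\dim E_d(C)\leq g-1-d \quad\text{for all } d\geq 1,
\]
where a set of negative dimension is empty. In particular, for every $d\geq 1$, the general polarized curve of genus $g$ and degree $d$ is not extendable.
\end{theorem}

The assumption holds for $g\geq 22$ by \cite{HM,EH,FJP}, and for $19\leq g\leq 21$ by the recent preprint \cite{Far}. For $d\geq g$ the theorem is essentially the consequence of \cite{HM} recalled above. For $d<g$ and general $(C,L)$, it says that no non-trivial ribbon over $(C,L)$ lies on a projective surface, although $\gamma_{C,L}$ has corank $3g-3+d$.

Specializing the curve instead, we get a result valid for \emph{all} polarizations.

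\begin{theorem}\label{t:bound}
Let $m\geq 2$ and $g\geq m\,4^{m-1}$ be integers. Let $C$ be a general curve of genus $g$, or a general $k$-gonal curve of genus $g$ with $k\geq 2^m$. Then
\[
h(C)\leq \frac{4g}{m}+2^{m+2}.
\]
In particular, the general curve of genus $g$ satisfies $h(C)\leq (8+o(1))\,g/\log_2 g$ as $g\to\infty$.
\end{theorem}

The best bound previously available for the general curve was, as far as we know, the linear bound $h(C)\leq g-1$ that follows from \cite{HM}; see \ref{p:known}. The proof of Theorem~\ref{t:bound} makes no use of the Kodaira dimension of $M_g$. It consists in bounding $h$ on towers of double covers.

Lastly, we apply these results to singularities.

\begin{theorem}\label{t:sing}
Let $(X,x)$ be a normal surface singularity having a resolution whose exceptional locus is a smooth curve $C$ of genus $g$, and set $L=\O_C(-C)$. Then $(X,x)$ is not smoothable in each of the following cases:
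\begin{enumerate}[\rm(a)]
\item $M_g$ is not uniruled, and $(C,L)$ is general of any degree $d\geq 1$;
\item $C$ is general, $L$ is arbitrary, and $\deg L>4g/m+2^{m+2}$ for some integer $m\geq 2$ with $g\geq m\,4^{m-1}$.
\end{enumerate}
\end{theorem}

This applies in particular to the cone $\operatorname{Spec}\bigoplus_{n\geq0}H^0(C,nL)$. The non-smoothability of such cones in high degree is due to Mumford \cite{Mum} and Pinkham \cite{Pin}. For general pairs, case (a) removes every condition on the degree.

We do not determine $h(C)$ for the general curve. It is conceivable that $h(C)=1$ when $g$ is large, and this remains open.

\bigskip
Section~\ref{S:prelim} collects the facts we need on trivial extensions and on log canonical surfaces. Theorems~\ref{t:closed}, \ref{t:general}, \ref{t:bound} and \ref{t:sing} are then proved in Sections~\ref{S:closed}, \ref{S:general}, \ref{S:bound} and \ref{S:sing}, respectively.

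The ground field is $\mathbf C$. Line bundles on curves are written additively. On normal surfaces we use Mumford's intersection numbers, for which the Hodge index theorem holds.

\section{General preliminary results}\label{S:prelim}

\subsection{Trivial extensions}

We shall use two classical theorems.

\begin{theorem}[Hartshorne, {\cite[Theorem~4.1]{Har69}}]\label{t:hartshorne}
If $(C,L)$ is extendable, then $\deg L\leq 4g+4$.
\end{theorem}

\begin{theorem}[Serrano, {\cite[Theorem~3.1]{Serrano}}]\label{t:serrano}
Let $C$ be a smooth irreducible curve on a smooth projective surface $S$, and $\varphi\colon C\to\P^1$ a morphism of degree $k$. If $C^2>(k+1)^2$, then $\varphi$ extends to a morphism $S\to\P^1$.
\end{theorem}

A rational map from a smooth surface to a curve of positive genus is a morphism. Hence an extension is trivial if and only if its blow-up at a point is trivial. Blowing up points of $C$, we get
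\begin{equation}\label{eq:blowup}
E_{d+e}(C)-W_e(C)\subset E_d(C)\quad\text{for all } d\geq 1,\ e\geq 0.
\end{equation}

\begin{lemma}\label{l:retract}
Let $S$ be an extension of $(C,L)$. If the identity of $C$ extends to a morphism $S\to C$, then $S$ is trivial.
\end{lemma}

\begin{proof}
The fibres are connected since there is a section. Suppose they have positive genus. On the relatively minimal model the relative canonical class is nef, by Arakelov's theorem (see \cite{Bea}) or, in genus $1$, by the canonical bundle formula. So every section has non-positive self-intersection on that model, and therefore also on $S$. This contradicts $C^2>0$.
\end{proof}

\begin{lemma}\label{l:horizontal}
Let $S$ be a trivial extension of $(C,L)$, and $F$ a general fibre of $S\to C$. If $B\subset S$ is a reduced curve disjoint from $C$, then $B\cdot F\leq 1$.
\end{lemma}

\begin{proof}
Since $K_S\cdot F=-2$, the multiplicities of the $(-1)$-curves in a reducible fibre add up to at least $2$. As $C\cdot F=1$, one of these curves is disjoint from $C$. Contracting such curves repeatedly, we obtain a morphism from $S$ to a $\P^1$-bundle $P$ which is an isomorphism near $C$.

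The horizontal components of $B$ map to distinct curves of $P$ disjoint from $C$. By the Hodge index theorem these have negative self-intersection. But $P$ contains at most one such irreducible curve, and it is a section \cite[Propositions~V.2.20 and~V.2.21]{Har77}.
\end{proof}

\subsection{Log canonical surfaces}

We abbreviate (semi) log canonical to (s)lc. The following facts are in \cite[Section~4.1]{KM} and \cite[Chapters~3--5]{Kol13}.

\begin{noname}\label{p:facts}
Let $(V,\Theta)$ be an lc surface pair with $\Theta$ reduced.
\begin{enumerate}[\rm(i)]
\item The exceptional curves of any resolution of $V$ have geometric genus at most $1$.
\item Let $\Gamma$ be a component of $\Theta$, with normalization $\Gamma^n$. The pull-back of $K_V+\Theta$ to $\Gamma^n$ is $K_{\Gamma^n}+\Diff$, where the \emph{different} $\Diff$ is an effective $\mathbf Q$-divisor. It is zero if and only if both $V$ and $\Theta$ are smooth along $\Gamma$.
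\item At most two branches of $\Theta$ pass through any point. If there are two, the pair is locally a cyclic quotient of the plane with its two axes. If moreover one of the branches is Cartier, then $V$ is smooth at that point and the branches are transverse.
\end{enumerate}
Now let $(Y,D)$ be an slc surface pair with $D$ reduced, and $\nu\colon Y^n\to Y$ the normalization.
\begin{enumerate}[\rm(i),resume]
\item The preimage of the non-normal locus of $Y$ is a reduced divisor $B$, the \emph{conductor}. If $\Gamma$ is the strict transform of $D$, then $(Y^n,\Gamma+B)$ is lc and $K_{Y^n}+\Gamma+B=\nu^*(K_Y+D)$.
\item The surface $Y$ is recovered from $Y^n$ by gluing along an involution $\tau$ of the normalization of $B$. This involution preserves the different and is not the identity on any component.
\end{enumerate}
\end{noname}

The next lemma is our source of non-trivial extensions.

\begin{lemma}\label{l:nontrivial}
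Let $(V,C+B)$ be a projective lc surface pair with reduced boundary and $K_V+C+B$ ample. Assume that $C$ is a smooth curve of genus $g\geq2$, contained in the smooth locus of $V$ and disjoint from $B$, and that $C^2>0$. Then the minimal resolution $\mu\colon S\to V$ is a non-trivial extension of $(C,\O_C(C))$.
\end{lemma}

\begin{proof}
Write $\mu^*(K_V+C+B)=K_S+C+\Theta$. The $\mathbf Q$-divisor $\Theta$ has coefficients at most $1$, and its support is disjoint from $C$. If $S$ were trivial with general fibre $F$, Lemma~\ref{l:horizontal} would give
\[
(K_S+C+\Theta)\cdot F\leq -2+1+1=0.
\]
This is impossible since $K_V+C+B$ is ample.
\end{proof}

\begin{lemma}\label{l:rigid}
Let $f\colon V\to W$ be a proper birational morphism from a normal surface to a smooth one. Let $\Theta$ be a reduced divisor on $V$ such that $f_*\Theta$ is smooth or zero. If $K_V+\Theta$ is $\mathbf Q$-Cartier and $f$-ample, then $f$ is an isomorphism.
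\end{lemma}

\begin{proof}
The pair $(W,f_*\Theta)$ is canonical, so the exceptional divisor
\[
G=K_V+\Theta-f^*(K_W+f_*\Theta)
\]
is effective. It is also $f$-ample. If $f$ contracted a curve we would have $G\neq0$ and $G^2>0$, whereas the exceptional curves span a negative definite lattice.
\end{proof}

We need stable reduction in a global and in a local form.

\begin{theorem}[\cite{KSB,Ale}; see {\cite[Chapter~7]{KM}} and {\cite[Chapter~2]{Kol23}}]\label{t:ksba}
Let $(T,0)$ be a smooth pointed curve, and $T^*=T-\{0\}$. The following hold after replacing $T$ by a finite cover of a neighbourhood of $0$.
\begin{enumerate}[\rm(a)]
\item Let $(\cS,\cC^*)\to T^*$ be a flat projective family of pairs $(S,C)$, where $S$ is a surface with at most Du Val singularities, $C$ is a smooth curve in its smooth locus, and $K_S+C$ is ample. This family extends to a flat projective family $(\cY,\cD)\to T$, with $\cD$ the closure of $\cC^*$, such that $(\cY,\cD+Y_0)$ is lc and $K_\cY+\cD$ is ample over $T$. The central fibre $(Y_0,D_0)$ is connected and slc, and $K_{Y_0}+D_0$ is the restriction of $K_\cY+\cD$.
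\item Let $\cX\to T$ be a flat family of normal surfaces, smooth outside one point $x$ of the central fibre. There is a projective birational morphism $\pi\colon\cY\to\cX$, which is an isomorphism over $\cX-\{x\}$, such that $\cY$ is normal, $K_\cY$ is $\pi$-ample, and $Y_0$ is slc.
\end{enumerate}
\end{theorem}

\section{Specialization of extensions}\label{S:closed}

Here we prove Theorem~\ref{t:closed}. We reduce to two kinds of extensions by adjunction, and treat them in turn. Stable pairs have been used in a related way by Hassett \cite{Has} and Hacking \cite{Hac}, to study limits of plane curves.

\subsection{Setup of the proof of Theorem~\ref{t:closed}}

Call an extension \emph{minimal} if it contains no $(-1)$-curve $G$ with $G\cdot C\leq1$. Contracting such curves keeps $C$ smooth. So every non-trivial extension of $(C,L)$ dominates a minimal non-trivial extension of $(C,L+\Delta)$, for some effective divisor $\Delta$.

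\begin{lemma}\label{l:adjoint}
Let $S$ be a minimal non-trivial extension. Then either
\begin{enumerate}[\rm(a)]
\item $S$ is a $\P^1$-bundle over a curve, and $C$ is a bisection; or
\item $K_S+C$ is nef and big, and the irreducible curves on which it has degree zero are $(-2)$-curves disjoint from $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $K_S+C$ is not nef. As $C$ is nef, the cone theorem gives a $K_S$-negative extremal ray on which $K_S+C$ is negative. Then either there is a $(-1)$-curve disjoint from $C$, or $C$ is a section of a $\P^1$-bundle, or $C$ is a line or a conic in $\P^2$. All three are excluded, so $K_S+C$ is nef. Since $C$ is nef and big, $K_S+C$ is semiample by the base-point-free theorem. It has degree $2g-2>0$ on $C$.

If $(K_S+C)^2=0$, it defines a fibration over a curve. The general fibre $F$ has $K_S\cdot F=-C\cdot F<0$, so $F\cong\P^1$ and $C\cdot F=2$. In a reducible fibre the multiplicities of the $(-1)$-curves would add up to at least $2$, so one of them would meet $C$ at most once. By minimality there is no reducible fibre, and we are in case (a).

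If $(K_S+C)^2>0$ and $G$ is an irreducible curve with $(K_S+C)\cdot G=0$, then $G^2<0$ and $K_S\cdot G=-C\cdot G\leq0$. By minimality $G$ is not a $(-1)$-curve, so it is a $(-2)$-curve with $C\cdot G=0$.
\end{proof}

We let $Q_d$ and $F_d$ be the subsets of $E_{g,d}$ arising from cases (a) and (b), respectively.

\subsection{The conic case}

\begin{proposition}\label{p:conic}
The set $Q_d$ consists of the polarized curves of degree $d$ of the form
\[
(C,\;2R+M-\iota^*M),
\]
where $\iota$ is an involution of $C$ with divisor of fixed points $R$, and $M$ is a line bundle of degree $0$ or $1$. It is closed in $J_{g,d}$.
\end{proposition}

\begin{proof}
Let $C$ be a smooth bisection of $P=\P(\mathcal E)\to B$. Let $\pi\colon C\to B$ be the projection, $\iota$ its involution, and $M=\O_P(1)|_C$. Then $\mathcal E\cong\pi_*M$, and after twisting $\mathcal E$ we may assume that $\deg M\in\{0,1\}$. Conversely, any $(\iota,M)$ gives an embedding $C\subset\P(\pi_*M)$ as a bisection. The resulting extension is non-trivial because its irregularity is less than $g$.

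We have $\pi^*\det\pi_*M=M+\iota^*M-R$, hence
\[
\O_C(C)=R-K_{P/B}|_C=R+2M-\pi^*\det\mathcal E=2R+M-\iota^*M.
\]
The moduli space of triples $(C,\iota,M)$ with $2\deg R=d$ and $\deg M\in\{0,1\}$ is proper over $M_g$. So its image $Q_d$ is closed.
\end{proof}

\subsection{The case of log general type}

In case (b) of Lemma~\ref{l:adjoint}, we contract the $(-2)$-curves disjoint from $C$. We get a pair $(\bar S,C)$ as in Theorem~\ref{t:ksba}(a), with $C^2=d$, which we call a \emph{canonical pair}. Conversely, the minimal resolution of a canonical pair is as in case (b).

The Cartier divisor $A=K_{\bar S}+C$ is ample, and
\[
A\cdot C=2g-2,\qquad A^2\leq \frac{(2g-2)^2}{d},\qquad K_{\bar S}\cdot A=A^2-(2g-2).
\]
By Kawamata--Viehweg vanishing, $\chi(\O_{\bar S})+g-1=h^0(A)$, which lies between $0$ and $A^2+2$. So only finitely many Hilbert polynomials occur. Polarized normal surfaces with a given Hilbert polynomial form a bounded family \cite[Theorem~2.1.2]{Kol85}. Hence the canonical pairs with given $g$ and $d$ are parametrized by a scheme of finite type, and $F_d$ is constructible.

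Therefore every point of the closure $\overline{F_d}$ is the central fibre of a family as in the next statement, which is the heart of the proof.

\begin{proposition}\label{p:limit}
Let $(\cC,\cL)\to T$ be a family of polarized curves over a smooth pointed curve $(T,0)$. Assume that over $T^*$ there is a family of canonical pairs $(\cS,\cC|_{T^*})$ such that $\O_{C_t}(C_t)\cong L_t$ for all $t\neq0$. Let $(\cY,\cD)\to T$ be given by Theorem~\ref{t:ksba}{\rm(a)}.

Then $Y_0$ is smooth along $D_0$, and $(D_0,\O_{D_0}(D_0))\cong(C_0,L_0)$. If $V$ is the normalization of the component of $Y_0$ containing $D_0$, then the minimal resolution of $V$ is a non-trivial extension of $(C_0,L_0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the normalization $\cD^n$ of $\cD$ is $\cC$.}
By adjunction \cite[Chapter~4]{Kol13}, the pull-back of $K_\cY+\cD$ to $\cD^n$ is $K_{\cD^n}+\Xi$ with $\Xi$ effective. Moreover, the pair $(\cD^n,\Xi+Z)$ is lc, where the central fibre $Z$ of $\cD^n$ is the pull-back of the Cartier divisor $Y_0$. Over $T^*$ both $\cY$ and $\cD$ are smooth along $\cD$, so $\Xi$ is supported on $Z$.

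The coefficients of $Z$ are positive integers, and those of $\Xi+Z$ are at most $1$. Hence $\Xi=0$ and $Z$ is reduced. Thus $(\cD^n,Z)$ is lc and $K_{\cD^n}$ is ample over $T$; that is, $\cD^n\to T$ is a family of stable curves. By uniqueness of stable limits, $\cD^n=\cC$. In particular, $D_0$ is irreducible.

\emph{Step 2: $Y_0$ is smooth along $D_0$.}
Apply \ref{p:facts}(iii) to a general hyperplane section of $(\cY,\cD+Y_0)$. Since $Y_0$ is Cartier, this pair has simple normal crossings at the general point of $D_0$. So $C_0\to D_0$ is birational.

Let $\Gamma\subset V$ be the strict transform of $D_0$, and $B$ the conductor on $V$. By Step~1 we have $\Gamma^n=C_0$ and
\[
(K_V+\Gamma+B)\cdot\Gamma=(K_\cY+\cD)\cdot D_0=2g-2=\deg K_{\Gamma^n}.
\]
So the different on $\Gamma^n$ is zero. By \ref{p:facts}(ii), $\Gamma$ is smooth, lies in the smooth locus of $V$, and is disjoint from $B$. By \ref{p:facts}(iv), $Y_0$ is normal along $D_0$. Hence it is smooth along $D_0$, and $D_0\cong C_0$.

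\emph{Step 3: the normal bundle.}
The morphism $\cY\to T$ is now smooth near $D_0$, so $\cD$ is Cartier. Its restriction to $Y_0$ is generically reduced, hence equal to $D_0$. Thus $\cD$ is smooth over $T$ and $\cD=\cC$. The line bundles $\O_\cC(\cC)$ and $\cL$ agree on all fibres over $T^*$. They also agree on $C_0$, because the relative Picard scheme is separated.

In particular $\Gamma^2=d>0$, and Lemma~\ref{l:nontrivial} applies to $(V,\Gamma+B)$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{t:closed}]
Proposition~\ref{p:limit} gives $\overline{F_d}\subset E_{g,d}$ for all $d$. By Lemma~\ref{l:adjoint}, Theorem~\ref{t:hartshorne} and \eqref{eq:blowup},
\[
E_{g,d}=\bigcup_{e=0}^{4g+4-d}\bigl\{(C,L'-\Delta):\ (C,L')\in Q_{d+e}\cup\overline{F_{d+e}},\ \Delta\in C^{(e)}\bigr\}.
\]
By Proposition~\ref{p:conic}, each term is the image of a space proper over $M_g$. Hence $E_{g,d}$ is closed. By \eqref{eq:blowup}, the locus $\{h\geq d\}$ is the image of $E_{g,d}$ in $M_g$, so it is closed as well.
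\end{proof}

\section{Extensions of general polarized curves}\label{S:general}

This section contains the proof of Theorem~\ref{t:general}. The idea is that a closed subset of $\Pic^d(C)$ which avoids $W_d(C)$ has small dimension.

\subsection{Previously known results}

Irregular extensions are controlled by the following.

\begin{theorem}[Mendes Lopes--Pardini--Pirola, {\cite[Theorem~1.1]{MPP}}]\label{t:mpp}
Let $S$ be a surface of general type with irregularity $q$, containing a smooth irreducible curve of genus $q$ and positive self-intersection. Then the minimal model of $S$ is the symmetric square of a curve of genus $q$.
\end{theorem}

\begin{noname}\label{p:known}
Assume that $M_g$ is not uniruled. A very general curve $C$ of genus $g$ then has the following properties:
\begin{enumerate}[\rm(i)]
\item the endomorphism ring of $J(C)$ is $\mathbf Z$;
\item $C$ has no non-trivial automorphism and no $g^1_3$;
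\item no rational curve of $\overline{M}_g$ passes through $[C]$.
\end{enumerate}
It is well known that such a curve does not move in a linear system on a regular surface; see \cite{HM}, and \cite{Sernesi} for a detailed study of general curves moving in linear systems. The next proposition combines this with Theorem~\ref{t:mpp}. Since line bundles of degree at least $g$ are effective, it gives the bound $h(C)\leq g-1$ quoted in the introduction.
\end{noname}

\begin{proposition}\label{p:effective}
Let $C$ be as in \ref{p:known}, and $S$ a non-trivial extension of $(C,L)$. Then either
\begin{enumerate}[\rm(a)]
\item $q(S)=0$ and $h^0(L)=0$; or
\item there is a birational morphism $S\to C^{(2)}$ which is an isomorphism near $C$ and maps $C$ to some $C_p$. In this case $L=\O_C(p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $C$ is nef and big, $H^1(S,\O_S(-C))=0$. So $J(C)\to\Alb(S)$ is surjective, and $q(S)\in\{0,g\}$ by (i).

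Suppose $q(S)=0$ and $h^0(L)>0$. Then $h^0(S,\O_S(C))\geq2$, so $C$ belongs to a pencil. By (iii) the smooth members of this pencil are isomorphic to $C$. By (ii), $S$ is then birational to $C\times\P^1$, which contradicts $q(S)=0$.

Suppose $q(S)=g$. The isogeny $J(C)\to\Alb(S)$ induces a connected \'etale cover of $S$ which splits completely over $C$. By the Hodge index theorem a surface does not contain two disjoint curves of positive self-intersection. So the isogeny is an isomorphism.

If the Albanese image of $S$ were a curve, it would be the Abel--Jacobi image of $C$, and $S$ would be trivial by Lemma~\ref{l:retract}. So it is a surface in a simple abelian variety of dimension $g>2$, and $S$ is of general type. By Theorem~\ref{t:mpp} its minimal model is $D^{(2)}$ for some curve $D$, and $J(D)\cong J(C)$. By (i) and Torelli's theorem we may identify $D$ with $C$, and the induced automorphism of $J(C)$ is $\pm1$.

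The composite $C\to C^{(2)}\subset\Pic^2(C)$ is therefore either $x\mapsto A-x$ with $\deg A=3$, or $x\mapsto A+x$ with $\deg A=1$. In the first case $|A|$ is a $g^1_3$, against (ii). In the second case $A+x$ is effective for all $x$, so $A=\O_C(p)$ for some $p$ by Riemann--Roch. Thus $C$ maps isomorphically to $C_p$. As $C_p^2=1\leq C^2$, no point of $C_p$ is blown up in $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:general}}

Proposition~\ref{p:effective} shows that
\begin{equation}\label{eq:disjoint}
E_d(C)\cap W_d(C)=\emptyset\quad\text{for } d\geq2.
\end{equation}
In degree $1$ we have the following substitute.

\begin{lemma}\label{l:degree1}
For $C$ as in \ref{p:known}, the curve $W_1(C)$ is a connected component of $E_1(C)$.
\end{lemma}

\begin{proof}
Let $F_1(C)\subset\Pic^1(C)$ correspond to $F_1$. Since $C$ has no involution, Lemma~\ref{l:adjoint} and \eqref{eq:blowup} give
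\[
E_1(C)=F_1(C)\cup\bigl(E_2(C)-W_1(C)\bigr).
\]
The second set is closed by Theorem~\ref{t:closed}, and it is disjoint from $W_1(C)$ by \eqref{eq:disjoint}. So if the lemma fails, some $\O_C(p)$ is a limit of non-effective members of $F_1(C)$.

We then have a family as in Proposition~\ref{p:limit}, with $\cC=C\times T$, $L_0=\O_C(p)$, and $h^0(L_t)=0$ for $t\neq0$. By Proposition~\ref{p:effective}, $H^1(Y_t,\O_{Y_t})=0$ for $t\neq0$. Let $V$ be as in Proposition~\ref{p:limit}, with conductor $B$ and minimal resolution $S$. By Proposition~\ref{p:effective} again, there is a birational morphism $S\to C^{(2)}$ which is an isomorphism near $C$.

The divisor $C_p$ is ample \cite[Chapter~VII]{ACGH}, so this morphism contracts every curve disjoint from $C$. It thus factors through a morphism $V\to C^{(2)}$ which contracts $B$. By Lemma~\ref{l:rigid}, $V=C^{(2)}$ and $B=0$. Since $Y_0$ is connected, $Y_0=C^{(2)}$. Then $\cY\to T$ is smooth over a neighbourhood of $0$, and the nearby fibres have irregularity $g$, a contradiction.
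\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{t:general}]
First let $C$ be as in \ref{p:known}. For $d\geq g$ we have $W_d(C)=\Pic^d(C)$, so $E_d(C)$ is empty by \eqref{eq:disjoint}.

Let $d<g$. By Poincar\'e's formula the class of $W_d(C)$ is $\theta^{g-d}/(g-d)!$, with $\theta$ ample. So $W_d(C)$ meets every closed subvariety of dimension at least $g-d$. The set $E_d(C)$ is closed by Theorem~\ref{t:closed}. By \eqref{eq:disjoint} and Lemma~\ref{l:degree1}, each of its irreducible components is either disjoint from $W_d(C)$, or equal to $W_1(C)$, which has dimension $1\leq g-2$. Hence $\dim E_d(C)\leq g-1-d$.

The morphism $E_{g,d}\to M_g$ is proper, so the same inequality holds on a dense Zariski open subset of $M_g$. By Theorem~\ref{t:hartshorne}, only finitely many $d$ need to be considered.
\end{proof}

\section{The Hartshorne bound for general curves}\label{S:bound}

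By Theorem~\ref{t:closed}, Theorem~\ref{t:bound} will follow once we exhibit a single curve with small $h$. We use a tower of double covers of $\P^1$, with the ramification spread evenly over the floors.

\subsection{Lifting a fibration through a double cover}

The next lemma is an application of the Hodge index theorem, in the spirit of \cite[Theorem~2.3]{Har69} and of Nori's weak Lefschetz theorem \cite{Nori}.

\begin{lemma}\label{l:lift}
Let $S$ be an extension of $(C,L)$. Let $\varphi\colon C\to B'$ be a finite morphism and $\pi\colon B'\to B$ a double cover of smooth curves, with ramification divisor $R$. Assume that $\pi\circ\varphi$ extends to a morphism $f\colon S\to B$. If $C^2>2\deg\varphi^*R$, then $\varphi$ extends to a morphism $S\to B'$.
\end{lemma}

\begin{proof}
Let $S'$ be the normalization of $S\times_BB'$, and $\sigma\colon S'\to S$ the projection. It is finite of degree $2$, and \'etale over the general point of $C$. If $S'$ is reducible, it is the disjoint union of two copies of $S$. We then get two liftings $S\to B'$ of $f$, one of which restricts to $\varphi$.

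Assume that $S'$ is irreducible. Then $\sigma^*C=C'+C''$, where $C'$ and $C''$ are the copies of $C$ defined by $\varphi$ and by its conjugate. We claim that
\begin{equation}\label{eq:local}
C'\cdot C''\leq\deg\varphi^*R.
\end{equation}
The two curves can only meet over a point $x\in C$ with $\varphi(x)\in R$. Choose a coordinate $z$ on $B'$ at $\varphi(x)$ in which $\pi$ is $z\mapsto z^2$. Choose coordinates $(u,v)$ on $S$ at $x$ with $C=\{v=0\}$, and write $\varphi$ as $z=\psi(u)$. The function $z-\psi(u)$ on $S'$ vanishes on $C'$, and restricts to $-2\psi(u)$ on $C''$. Local intersection numbers of effective divisors without common components are non-negative. So the contribution of $x$ to $C'\cdot C''$ is at most the order of $\psi$, which is the multiplicity of $x$ in $\varphi^*R$. This proves \eqref{eq:local}.

By symmetry $(C'-C'')\cdot\sigma^*C=0$, so $(C'-C'')^2\leq0$ by the Hodge index theorem. Therefore
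\[
2C^2=(C'+C'')^2\leq4\,C'\cdot C''\leq4\deg\varphi^*R,
\]
contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{p:tower}
Let $C=C_m\to C_{m-1}\to\cdots\to C_0=\P^1$ be a tower of double covers, where $C_i\to C_{i-1}$ has $b_i$ branch points. Set $\rho_i=2^{m-i}b_i$. Then
\[
2\rho_m\leq h(C)\leq\max\bigl\{(2^m+1)^2,\,2\rho_1,\ldots,2\rho_m\bigr\}.
\]
\end{proposition}

\begin{proof}
The lower bound is Proposition~\ref{p:conic}, applied to $C\to C_{m-1}$. Let $S$ be an extension with $C^2$ larger than the right-hand side. By Theorem~\ref{t:serrano}, the map $C\to C_0$ extends to $S$. The pull-back to $C$ of the ramification divisor of $C_i\to C_{i-1}$ has degree $\rho_i$. By Lemma~\ref{l:lift} and induction on $i$, every map $C\to C_i$ extends to $S$. For $i=m$ this map is the identity, so $S$ is trivial by Lemma~\ref{l:retract}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:bound}}

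\begin{proof}
Set $N=2g-2+2^{m+1}$. For $0\leq i\leq m$, let $s_i$ be the largest multiple of $2^{m-i+1}$ not exceeding $iN/m$. Then $s_0=0$, $s_m=N$, and $0\leq iN/m-s_i<2^m$ for all $i$. Put $\rho_i=s_i-s_{i-1}$. This is a multiple of $2^{m-i+1}$, and
\[
\Bigl|\rho_i-\frac Nm\Bigr|<2^m.
\]
Since $N/m>2g/m\geq2\cdot4^{m-1}\geq2^m$, the numbers $b_i=\rho_i/2^{m-i}$ are positive even integers. So there is a tower as in Proposition~\ref{p:tower} with these numbers of branch points. As $\sum\rho_i=N$, its top curve $C_m$ has genus $g$ by the Riemann--Hurwitz formula.

Using $m\geq2$ and $4^m\leq4g/m$, we find
\[
2\rho_i<\frac{2N}m+2^{m+1}\leq\frac{4g}m+2^{m+2}
\quad\text{and}\quad
(2^m+1)^2\leq\frac{4g}m+2^{m+2}.
\]
Hence $h(C_m)\leq4g/m+2^{m+2}$. By Theorem~\ref{t:closed}, this inequality holds on a Zariski open neighbourhood of $[C_m]$ in $M_g$. For $k\geq2^m$, the locus of curves of gonality at most $k$ is irreducible and contains $[C_m]$, so the inequality also holds for its general member.

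For the last assertion, take the largest $m$ with $m\,4^{m-1}\leq g$. Then $m=(\frac12+o(1))\log_2g$ and $2^{m+2}\leq8\sqrt g$.
\end{proof}

\section{Smoothings of surface singularities}\label{S:sing}

We deduce Theorem~\ref{t:sing} from the next proposition. Its proof follows the method of Koll\'ar and Shepherd-Barron \cite{KSB}. For smoothings of negative weight of a cone, the link with extensions is due to Pinkham \cite{Pin}. Singularities with a single smooth exceptional curve are also considered in the recent preprint \cite[Theorem~7.4]{Smo}. What we need here is to keep track of the line bundle $L$ itself, and not only of its degree.

\begin{proposition}\label{p:smoothing}
Let $(X,x)$ be a normal surface singularity with a resolution $\tilde X\to X$ whose exceptional locus is a smooth curve $C$ of genus $g\geq2$. Set $L=\O_C(-C)$, and assume that $C$ has no involution. If $(X,x)$ is smoothable, then $(C,L)$ is extendable.
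\end{proposition}

\begin{proof}
The semiuniversal deformation of an isolated singularity is algebraic \cite{Elk}. So we may assume that $X$ is the central fibre of a flat affine family $\cX\to T$ over a smooth curve, and that this family is smooth outside $x$. Let $\pi\colon\cY\to\cX$ be as in Theorem~\ref{t:ksba}(b), and let $t$ be a local parameter of $T$ at $0$. Let $V$ be the normalization of the component of $Y_0$ birational to $X$, and $B$ the conductor on $V$. The divisor $B$ and all the other components of $Y_0$ lie over $x$.

\emph{Step 1: $V=\tilde X$.}
By \ref{p:facts}(i), the curve $C$ is not contracted by $\tilde X\dashrightarrow V$. As it is the only exceptional curve of $\tilde X\to X$, the inverse map is a morphism $f\colon V\to\tilde X$. We have $f_*B\in\{0,C\}$, and $K_V+B$ is ample over $X$. By Lemma~\ref{l:rigid}, $f$ is an isomorphism.

\emph{Step 2: $B=C$.}
Otherwise $B=0$, and $Y_0=\tilde X$ because $Y_0$ is connected. Consider the exact sequence
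\[
0\longrightarrow\O_\cY\xrightarrow{\ t\ }\O_\cY\longrightarrow\O_{\tilde X}\longrightarrow0.
\]
The map $\pi_*\O_\cY=\O_\cX\to\pi_*\O_{\tilde X}=\O_X$ is surjective. So $t$ acts injectively on $R^1\pi_*\O_\cY$, and this sheaf vanishes since it has finite length. Also $R^2\pi_*\O_\cY=0$, since the fibres of $\pi$ have dimension at most $1$. Hence $R^1\pi_*\O_{\tilde X}=0$. This is absurd, because that sheaf surjects onto $H^1(C,\O_C)$.

\emph{Step 3: the neighbouring component.}
Since $C$ has no involution, the gluing involution $\tau$ of \ref{p:facts}(v) maps $C$ to another component of the normalized conductor. This component lies over a curve $C'$ on a projective component $V'$ of $Y_0^n$. Write $C'+B'$ for the conductor on $V'$. The pair $(V',C'+B')$ is lc, and $K_{V'}+C'+B'$ is ample.

The different is zero on $C$, hence also on $\tau(C)$. By \ref{p:facts}(ii), $C'$ is isomorphic to $C$, lies in the smooth locus of $V'$, and is disjoint from $B'$. Near $C$, the surface $Y_0$ is thus the normal crossing union of $\tilde X$ and $V'$.

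\emph{Step 4: the normal bundle.}
At each point of $C$, the family $\cY$ has a local equation $uv=t^ka(z,t)$, where $z$ is a coordinate on $C$ and $a(z,0)$ is not identically zero. The integer $k\geq1$ is the same at all points, because $\cY$ has a transverse $A_{k-1}$ singularity at the general point of $C$. Modulo $t^k$, the ideals $(u)$ and $(v)$ are the two primary components of the zero ideal. So in another such chart, labelled compatibly, we have $u'\equiv\alpha u$ and $v'\equiv\beta v$ modulo $t^k$, with $\alpha$ and $\beta$ units. Dividing $u'v'$ by $t^k$ and restricting to $C$, we find $a'|_C=(\alpha\beta a)|_C$.

The local sections $a(z,0)\,\partial_u\otimes\partial_v$ therefore glue to a non-zero section of $N_{C/\tilde X}\otimes N_{C'/V'}$. Thus $N_{C'/V'}=L+\Delta$ with $\Delta$ effective. By Lemma~\ref{l:nontrivial}, $(C,L+\Delta)$ is extendable, and so is $(C,L)$ by \eqref{eq:blowup}.
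\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sing}]
In both cases $C$ is general of genus at least $3$, so it has no involution. The pair $(C,L)$ is not extendable, by Theorem~\ref{t:general} in case (a) and by Theorem~\ref{t:bound} in case (b). We conclude by Proposition~\ref{p:smoothing}.
\end{proof}

\end{document}
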